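\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{\bf Lemma}
\newtheorem{defn}{\bf Definition}
\newtheorem{thm}{\bf Theorem}
\newtheorem{rem}{\bf Remark}
\newtheorem{cor}{\bf Corollary}
\newtheorem{ex}{\bf Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{The Generalized Degrees of Freedom of the MIMO Interference Channel with Arbitrary CSIT Quality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized degrees of freedom (GDoF) region of the two-user MIMO Gaussian interference channel is found in closed form for arbitrary antenna numbers, arbitrary link strengths and arbitrary quality of the channel state information at the transmitters (CSIT). The estimation errors are independent over time and may have any distribution with finite variance and finite differential entropy. The perfect-CSIT region of Karmakar and Varanasi and the symmetric partial-CSIT sum GDoF of Davoodi and Jafar are special cases. The region is achieved by one Gaussian Han--Kobayashi code that alternates between two power splits. It is derived from a finite-SNR result: Gaussian Han--Kobayashi coding is within $\log\log\mathrm{SNR}+O(1)$ per user of the capacity region. This gap cannot be replaced by a constant, as it can under perfect CSIT. A channel is exhibited whose sum capacity is $\log\mathrm{SNR}+\log\log\mathrm{SNR}+O(1)$, while no Gaussian Han--Kobayashi scheme exceeds $\log\mathrm{SNR}+O(1)$.
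\end{abstract}

\section{Introduction}
The GDoF region of Etkin, Tse and Wang \cite{ETW} describes the capacity region of an interference channel (IC) when the strength of each link grows as its own power of a nominal SNR $\rho$. Karmakar and Varanasi \cite{KV} determined it for the two-user MIMO IC with any numbers of antennas. Their region consists of seven inequalities, and rests on the fact that a Gaussian Han--Kobayashi (HK) scheme \cite{HK} is within a constant gap of capacity \cite{TT,KVgap}. That scheme sends private signals at full power in the null spaces of the cross links, so the transmitters must know those links exactly.

A number of works have since removed this assumption in special cases. For equally strong links, the degrees of freedom (DoF) region without CSIT was found in \cite{ZG,VV} under isotropic fading, and the GDoF without CSIT were studied in \cite{VKV}. Davoodi and Jafar \cite{AIS} introduced aligned image sets to settle the conjecture of \cite{LSW} on finite precision CSIT for errors of bounded density. For errors that decay as a power of $\rho$, achievable DoF regions were given in \cite{HRC}, and the DoF region of the MIMO IC was obtained in \cite{YDJ} from the sum-set inequalities of \cite{DJsum}. The closest results for unequal link strengths are the sum GDoF of the fully symmetric MIMO IC \cite{DJsym} and the analysis of one asymmetric numerical instance in \cite{DJsum}. At finite SNR, a constant gap is known for single-antenna fading ICs without CSIT \cite{SKD}. To our knowledge, the GDoF region with general antenna numbers, link strengths and CSIT levels has remained open.

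This paper determines that region (Theorem~\ref{thm:main}). It contains the main theorem of \cite{KV} as the case of perfect CSIT, and gives the formula of \cite{DJsym} in the symmetric case. It follows from an approximation of the capacity region (Theorem~\ref{thm:gap}) that holds at every SNR, even if each channel coefficient has its own strength and error variance. The converse uses neither a deterministic model nor sum-set inequalities. Its key step bounds the entropy of the interference from below by the value of a rate--distortion problem, and the reconstruction in that problem serves as the public message of an arbitrary code. The gap is of order $\log\log\rho$, and it is natural to ask whether Gaussian HK coding is in fact within a constant. Theorem~\ref{thm:sharp} shows that it is not, and that the gap is attained up to an additive constant.

Section~\ref{sec:model} gives the model, the coding scheme and the capacity approximation. The GDoF region is derived in Section~\ref{sec:main}, and its consequences and the sharpness of the gap are treated in Section~\ref{sec:insights}. Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

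\section{Channel Model and Preliminaries}
\label{sec:model}
Logarithms are natural, $\|\cdot\|$ is the Euclidean or Frobenius norm, and inequalities between vectors hold componentwise. Except where all four links are meant, $j$ denotes the user other than $i$.

In the $(M_1,N_1,M_2,N_2)$ IC, transmitter $Tx_i$ has $M_i$ antennas and receiver $Rx_i$ has $N_i$. At time $t$,
\begin{equation}
Y_{it}=G_{ii,t}X_{it}+G_{ji,t}X_{jt}+Z_{it},\qquad \frac1n\sum_{t=1}^n\E\|X_{it}\|^2\le1,
\end{equation}
where the $Z_{it}\sim\CN(0,I)$ are independent and $G_{ij}$ is the channel from $Tx_i$ to $Rx_j$. Each of the four links is an estimate plus an error,
\begin{equation}\label{eq:csit}
G_{ij,t}=\hat G_{ij,t}+\Sigma_{ij}\circ\tilde H_{ij,t}.
\end{equation}
Here $\Sigma_{ij}$ is a fixed matrix with nonnegative entries and $\circ$ is the entrywise product. Let $\hat G$ and $\tilde H$ collect the four estimates and the four normalized errors. The pairs $(\hat G_t,\tilde H_t)$ are i.i.d.\ over time and independent of the messages and the noise, and $\E\|\hat G\|^2<\infty$. A constant $\hat G$ is allowed. The codeword $X_i^n$ is a function of message $i$ and of $\hat G^n$. The receivers know $\G=(\hat G^n,\tilde H^n)$. The capacity region is denoted by $\mathcal C$.

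Let $P_0$ be the law under which all entries of $\tilde H$ are independent $\CN(0,1)$. The only assumption on the error distribution is
\begin{equation}\label{eq:delta}
\delta\triangleq\E\,D\big(P_{\tilde H|\hat G}\,\|\,P_0\big)<\infty .
\end{equation}
Equivalently, $\E\|\tilde H\|^2<\infty$ and $h(\tilde H|\hat G)>-\infty$, which is the type of condition used in \cite{LSW}. The letter $\kappa$ denotes constants that depend only on $\delta$ and the antenna numbers. We shall use the Donsker--Varadhan inequality
\begin{equation}\label{eq:DV}
\E_P\log F\le\log\E_QF+D(P\|Q),\qquad F>0 .
\end{equation}
Put $\omega=1+\|\tilde H\|^2$. Taking $F=\exp(\|\tilde H\|^2/2)$ in \eqref{eq:DV} shows that $\E\,\omega\le\kappa$.

\begin{defn}\label{def:gdof}
For each of the four links fix a strength $\alpha_{ij}\ge0$ and a CSIT quality $\beta_{ij}\in[0,\infty]$, and let
\begin{equation}\label{eq:scale}
G_{ij}=\rho^{\alpha_{ij}/2}H_{ij},\qquad H_{ij}=\hat H_{ij}+\rho^{-\beta_{ij}/2}\tilde H_{ij},
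\end{equation}
where the law of $(\hat H,\tilde H)$ does not depend on $\rho$. The GDoF region is
\[
\mathcal D=\Big\{\lim_{\rho\to\infty}\frac{(R_1(\rho),R_2(\rho))}{\log\rho}:\ (R_1(\rho),R_2(\rho))\in\mathcal C(\rho)\Big\}.
\]
\end{defn}

In statements about GDoF, the estimates of the links with $\beta_{ij}>0$ are assumed generic. This means either that they have a joint density, or that they are drawn once from a density and then held fixed as in \cite{KV}. In the second case the statements hold with probability one. Perfect CSIT is $\beta_{ij}=\infty$, while $\beta_{ij}=0$ covers both finite precision CSIT and no CSIT. We write
\[
m_{ij}=\min\{M_i,N_j\},\qquad \gamma_{ij}=(\alpha_{ij}-\beta_{ij})^+ .
\]
Thus $\gamma_{ij}$ is the exponent of the interference that survives zero-forcing along the estimate.

The coding scheme is defined for the general model \eqref{eq:csit}. For the cross link from $Tx_i$ to $Rx_j$, let $\hat g_k$ be the $k$th row of $\hat G_{ij}$. Let $D_k$ be the diagonal matrix of the squared entries in the $k$th row of $\Sigma_{ij}$, and let $\sigma_k^2$ be its largest entry.

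\begin{defn}[HK coding with adjustable interference floors]\label{def:scheme}
A \emph{floor} at $Rx_j$ is a matrix $L_j=\mathrm{diag}(L_{j1},\dots,L_{jN_j})$ in which $L_{jk}$ is a power of $2$ in $[1,1+\sigma_k^2]$, and $L_{jk}=L_{jk'}$ whenever $D_k=D_{k'}$. Let $\mathcal L_j$ be the set of floors and $\lambda_j=\log|\mathcal L_j|$. A \emph{policy} draws $(L_1,L_2)\in\mathcal L_1\times\mathcal L_2$ from a conditional law given $\hat G$, as a time-sharing variable known to all nodes. Given the floors, $Tx_i$ sends the sum of independent public and private signals $W_i\sim\CN(0,(I-K_i)/M_i)$ and $U_i\sim\CN(0,K_i/M_i)$, where
\begin{equation}\label{eq:K}
K_i=\Big(I+\sum_{k=1}^{N_j}\frac{\hat g_k^\dagger\hat g_k+D_k}{L_{jk}}\Big)^{-1}.
\end{equation}
\end{defn}

\begin{rem}
By the Cauchy--Schwarz inequality, the $k$th row $g_k$ of $G_{ij}$ satisfies $|g_kx|^2\le\omega(|\hat g_kx|^2+x^\dagger D_kx)$ for all $x$. Hence
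\begin{equation}\label{eq:floor}
G_{ij}^\dagger L_j^{-1}G_{ij}\preceq\omega K_i^{-1},\quad\text{or equivalently}\quad G_{ij}K_iG_{ij}^\dagger\preceq\omega L_j .
\end{equation}
So the private signal reaches $Rx_j$ at about the level $L_j$ or below. With perfect CSIT the only floor is $I$, and \eqref{eq:K} is the power split of \cite{KV}.
\end{rem}

For $P\succeq0$ and $\epsilon\in\{0,1\}$ let
\[
\Psi_i(P,\epsilon)=\log\det\big(L_i+G_{ii}PG_{ii}^\dagger+\epsilon\,G_{ji}G_{ji}^\dagger\big)-\log\det L_i ,
\]
and put
\begin{equation}\label{eq:ABCE}
A_i=\Psi_i(K_i,0),\quad B_i=\Psi_i(I,0),\quad C_i=\Psi_i(K_i,1),\quad E_i=\Psi_i(I,1).
\end{equation}
The left and right sides of the seven HK inequalities are collected in the vectors
\begin{align}
\Lambda(R)&=(R_1,\ R_2,\ R_1+R_2,\ R_1+R_2,\ R_1+R_2,\ 2R_1+R_2,\ R_1+2R_2),\\
\Phi&=(B_1,\ B_2,\ A_1+E_2,\ A_2+E_1,\ C_1+C_2,\ A_1+E_1+C_2,\ A_2+E_2+C_1).\label{eq:Phi}
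\end{align}
Let $\mathcal R$ be the set of $R\in\mathbb R^2$ such that $\Lambda(R)\le\E\,\Phi$ for some policy.

\begin{thm}[Approximate capacity]\label{thm:gap}
For every channel of the form \eqref{eq:csit} satisfying \eqref{eq:delta}:
\begin{enumerate}
\item[(i)] if $R\in\mathcal R$, then $((R_1-\kappa)^+,(R_2-\kappa)^+)$ is achievable by Gaussian HK coding;
\item[(ii)] if $R\in\mathcal C$, then $(R_1-\lambda_1-\kappa,\ R_2-\lambda_2-\kappa)\in\mathcal R$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
See Appendices~\ref{app:ach} and~\ref{app:conv}.
\end{IEEEproof}

\begin{rem}\label{rem:gap}
If $\Sigma_{ij}$ has $\nu_j\le N_j$ distinct rows and largest entry $\sigma$, then
\[
\lambda_j\le\nu_j\log\big(1+\log_2(1+\sigma^2)\big).
\]
The gap thus does not grow with the estimates or with the direct links, and it is constant when the cross-link errors are at the noise level. Under \eqref{eq:scale} we have $\nu_j=1$, so the gap is at most $\log\log\rho+O(1)$ per user.
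\end{rem}

The GDoF region will be expressed through the following function.

\begin{defn}
For real $x_k$ and integers $N,u_k\ge0$,
\[
f\big(N,(x_1,u_1),\dots,(x_r,u_r)\big)=\max\Big\{\sum_k n_kx_k:\ n_k\in\{0,\dots,u_k\},\ \sum_kn_k\le N\Big\}.
\]
\end{defn}

In words, $f$ selects the best $N$ or fewer streams from a collection in which $u_k$ streams have exponent $x_k$. For nonnegative exponents it agrees with the functions $f$ and $g$ of \cite{KV}. For $\ell_1\in[0,\gamma_{21}]$ and $\ell_2\in[0,\gamma_{12}]$ define
\begin{equation}\label{eq:abce}
\begin{aligned}
a_i&=f\big(N_i,(\alpha_{ii}-\alpha_{ij}+\ell_j-\ell_i,\ m_{ij}),(\alpha_{ii}-\gamma_{ij}+\ell_j-\ell_i,\ M_i-m_{ij})\big),\\
b_i&=f\big(N_i,(\alpha_{ii}-\ell_i,\ M_i)\big),\\
c_i&=f\big(N_i,(\alpha_{ii}-\alpha_{ij}+\ell_j-\ell_i,\ m_{ij}),(\alpha_{ii}-\gamma_{ij}+\ell_j-\ell_i,\ M_i-m_{ij}),(\alpha_{ji}-\ell_i,\ M_j)\big),\\
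e_i&=f\big(N_i,(\alpha_{ii}-\ell_i,\ M_i),(\alpha_{ji}-\ell_i,\ M_j)\big),
\end{aligned}
\end{equation}
and
\[
\varphi(\ell_1,\ell_2)=(b_1,\ b_2,\ a_1+e_2,\ a_2+e_1,\ c_1+c_2,\ a_1+e_1+c_2,\ a_2+e_2+c_1).
\]
Under \eqref{eq:scale} each floor is a multiple of the identity. We identify it with a scalar $L_j\in[1,2\rho^{\gamma_{ij}}]$ and assign to it the exponent $\ell_j=\min\{\log L_j/\log\rho,\ \gamma_{ij}\}$.

\begin{lemma}\label{lem:asym}
As $\rho\to\infty$, $\ \E\max_{(L_1,L_2)}\big\|\Phi/\log\rho-\varphi(\ell_1,\ell_2)\big\|\to0$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:asym}.
\end{IEEEproof}

\section{The GDoF Region of the MIMO IC with Arbitrary CSIT Quality}
\label{sec:main}
Theorem~\ref{thm:gap} and Lemma~\ref{lem:asym} leave an optimization over policies. It turns out that only two pairs of floors are needed.

\begin{thm}\label{thm:main}
Number the users so that $N_1\le N_2$, and let $\varphi^0=\varphi(0,0)$ and $\varphi^1=\varphi(\gamma_{21},0)$. For all antenna numbers, strengths and CSIT qualities,
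\begin{equation}\label{eq:region}
\mathcal D=\big\{d\in\mathbb R_+^2:\ \Lambda(d)\le(1-\tau)\varphi^0+\tau\varphi^1\ \text{ for some }\tau\in[0,1]\big\}.
\end{equation}
Explicitly, $\mathcal D$ is the polygon of all $d\in\mathbb R_+^2$ such that, for $k,l\in\{1,\dots,7\}$,
\begin{align}
\Lambda_k(d)&\le\max\{\varphi_k^0,\varphi_k^1\},\label{eq:ex1}\\
\frac{\Lambda_k(d)-\varphi_k^0}{\varphi_k^1-\varphi_k^0}&\le\frac{\varphi_l^0-\Lambda_l(d)}{\varphi_l^0-\varphi_l^1}\qquad\text{whenever }\varphi_k^1>\varphi_k^0\text{ and }\varphi_l^1<\varphi_l^0.\label{eq:ex2}
\end{align}
\end{thm}

The proof uses two properties of $\varphi$.

\begin{lemma}\label{lem:shape}
Every component of $\varphi$ is convex. If $\min\{M_i,N_i\}\le N_j$, every component is nonincreasing in $\ell_j$.
\end{lemma}
\begin{IEEEproof}
Convexity holds because $f$ is a maximum of linear functions of the exponents. Now raise $\ell_j$ by $\eta$, staying within $[0,\gamma_{ij}]$. Then $b_i$ and $e_i$ are unchanged, and $a_j$ and $b_j$ do not grow.

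In $a_i$ and $c_i$ only the exponents of the $M_i$ streams of user $i$ rise. At most $\min\{M_i,N_i\}\le m_{ij}$ of these are selected, so $a_i$ and $c_i$ grow by at most $m_{ij}\eta$.

In $c_j$ and $e_j$ all exponents fall by $\eta$, and the $M_i$ exponents $\alpha_{ij}-\ell_j$ remain nonnegative. An optimal selection after the change can therefore be taken to have at least $m_{ij}$ streams. The same selection was worth at least $m_{ij}\eta$ more before the change, so $c_j$ and $e_j$ fall by at least $m_{ij}\eta$.

Finally, a component of $\varphi$ that contains $a_i$ or $c_i$ contains only one of them, and it also contains $c_j$ or $e_j$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Let $d\in\mathcal D$. By Theorem~\ref{thm:gap}(ii), Remark~\ref{rem:gap} and Lemma~\ref{lem:asym}, for each $\rho$ there is a policy with $\Lambda(d)\le\E\,\varphi(\ell_1,\ell_2)+o(1)$. Since $N_1\le N_2$, Lemma~\ref{lem:shape} gives
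\[
\E\,\varphi(\ell_1,\ell_2)\le\E\,\varphi(\ell_1,0)\le(1-\tau_\rho)\varphi^0+\tau_\rho\varphi^1 ,
\]
where $\tau_\rho=\E\,\ell_1/\gamma_{21}$, or $\tau_\rho=0$ if $\gamma_{21}=0$. Any limit point $\tau$ of $\tau_\rho$ satisfies the inequality in \eqref{eq:region}.

Conversely, let $d$ and $\tau$ satisfy that inequality. Take $L_2=1$. Let $L_1$ be the largest floor with probability $\tau$, and $1$ otherwise. The exponent of the largest floor tends to $\gamma_{21}$. By Lemma~\ref{lem:asym}, $(d-o(1))\log\rho\in\mathcal R$, and Theorem~\ref{thm:gap}(i) gives $d\in\mathcal D$.

In \eqref{eq:region}, a component with $\varphi_k^1>\varphi_k^0$ bounds $\tau$ from below, and one with $\varphi_l^1<\varphi_l^0$ bounds it from above. The others do not involve $\tau$. Comparing every lower bound, including $0$, with every upper bound, including $1$, gives \eqref{eq:ex1} and \eqref{eq:ex2}.
\end{IEEEproof}

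\begin{rem}[Interpretation of the two modes]
In mode $0$ both private signals reach the unintended receiver at the noise level. For this, $Tx_i$ uses power $\rho^{-\alpha_{ij}}$ in the $m_{ij}$ directions seen by $\hat H_{ij}$, and power $\rho^{-\gamma_{ij}}$ in the null space of $\hat H_{ij}$. In mode $1$, used a fraction $\tau$ of the time, $Tx_2$ multiplies its private power by $\rho^{\gamma_{21}}$. This lifts the floor at $Rx_1$, but $Rx_2$ may have more dimensions in which to gain than $Rx_1$ has in which to lose. For equally strong links, alternating between two private power levels is the space-time transmission of Hao, Rassouli and Clerckx \cite{HRC}.
\end{rem}

\begin{ex}\label{ex:one}
Consider the $(3,1,3,2)$ IC with $\alpha_{11}=\alpha_{22}=1$, $\alpha_{12}=\alpha_{21}=\frac23$ and $\beta_{12}=\beta_{21}=\frac16$. Then $\gamma_{12}=\gamma_{21}=\frac12$, and \eqref{eq:abce} gives
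\[
6\varphi^0=(6,12,15,12,12,17,22),\qquad 6\varphi^1=(3,12,12,15,13,15,25).
\]
After redundant inequalities are removed, the region is
\[
d_1\le1,\quad d_2\le2,\quad 2d_1+d_2\le\tfrac{17}6,\quad 4d_1+3d_2\le\tfrac{41}6,\quad d_1+d_2\le\tfrac{17}8,\quad 2d_1+3d_2\le\tfrac{37}6 .
\]
The sum GDoF $\frac{17}8$ is reached at $\tau=\frac34$.
\end{ex}

\begin{cor}\label{cor:single}
If $\min\{M_2,N_2\}\le N_1\le N_2$, in particular if $N_1=N_2$, then $\mathcal D=\{d\in\mathbb R_+^2:\Lambda(d)\le\varphi^0\}$.
\end{cor}
\begin{IEEEproof}
Lemma~\ref{lem:shape} with $i=2$ gives $\varphi^1\le\varphi^0$.
\end{IEEEproof}

\begin{rem}
If $\beta_{12}\ge\alpha_{12}$ and $\beta_{21}\ge\alpha_{21}$, then $\gamma_{12}=\gamma_{21}=0$ and \eqref{eq:region} reduces to the seven inequalities of \cite[Theorem~1]{KV}, the seventh being read as the mirror image of the sixth. That paper sets $\alpha_{11}=1$ and writes $\alpha_{22}d_2$ for our $d_2$.
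\end{rem}

\begin{rem}
Take the $(M,N,M,N)$ IC with $M>N$, direct strengths $1$, cross strengths $\alpha$ and CSIT qualities $\beta\le\alpha$. Let $\hat N=\min\{N,M-N\}$. By Corollary~\ref{cor:single} the sum GDoF is $\min\{2N,a+e,2c\}$, where $e=N\max\{1,\alpha\}$ and
\[
a=\hat N(1-\alpha+\beta)^++(N-\hat N)(1-\alpha)^+,\qquad
c=\hat N\max\{1-\alpha+\beta,\alpha\}+(N-\hat N)\max\{1-\alpha,\alpha\}.
\]
This is the formula of \cite[Theorem~1]{DJsym}, obtained there for real channels.
\end{rem}

\section{Some Insights}
\label{sec:insights}
\subsection{Gaussian HK coding is not within a constant gap}
Consider the $(1,1,2,1)$ IC
\begin{equation}\label{eq:Z}
Y_1=\sqrt\rho\,X_1+\sqrt\rho\,\big(h_1X_2^{(1)}+h_2X_2^{(2)}\big)+Z_1,\qquad Y_2=\sqrt\rho\,X_2^{(1)}+Z_2 ,
\end{equation}
where $h_1$ and $h_2-2$ are independent, uniform on the unit disc and unknown to the transmitters. Here $\lambda_1=\log\log\rho+O(1)$ and $\lambda_2=0$. By a \emph{Gaussian HK scheme} we mean the HK inner bound, recalled in Appendix~\ref{app:ach}, with each $(W_i,X_i)$ circularly symmetric Gaussian given the time-sharing variable. Any covariances and any power control are allowed.

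\begin{thm}\label{thm:sharp}
The sum capacity of \eqref{eq:Z} is $\log\rho+\log\log\rho+O(1)$. Every Gaussian HK scheme has sum rate at most $\log\rho+O(1)$.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:sharp}.
\end{IEEEproof}

On this channel the loss $\lambda_1+\lambda_2$ allowed by Theorem~\ref{thm:gap} is therefore incurred in full, up to an additive constant. The input that recovers it comes from Besicovitch sets. Its projection onto the known direct link fills the signal space of $Rx_2$. Its projection onto every possible cross link occupies only a fraction $O(1/\log\rho)$ of the signal space of $Rx_1$.

\subsection{Coding across the two modes is necessary}
In Example~\ref{ex:one} each mode alone has $d_1+d_2\le2$, and so does time sharing between separate codes for the two modes. One code spanning both modes reaches $\frac{17}8$, because different inequalities are tight in the two modes. The same mechanism produces the faces with normals $(4,3)$ and $(2,3)$, which cannot occur under perfect CSIT.

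\subsection{Which channel knowledge matters}
The region does not depend on $\beta_{11}$ or $\beta_{22}$. By \eqref{eq:abce} and Corollary~\ref{cor:single}, it can depend on $\beta_{ij}$ only if $M_i>N_j$. The converse grants both transmitters all four estimates in advance, whereas the GDoF-optimal scheme needs $Tx_i$ to know only the current $\hat H_{ij}$.

\subsection{The role of time variation}
Independence of the errors over time cannot simply be dropped. For the $(1,2,3,4)$ IC with all $\alpha_{ij}=1$ and all $\beta_{ij}=0$, Theorem~\ref{thm:main} gives $d_1\le1$ and $2d_1+d_2\le3$, in agreement with \cite{ZG}. Suppose instead that $H_{21}$ alone is constant over pairs of slots. Then $Tx_2$ can repeat three symbols in each pair, and $Rx_1$ can cancel them by subtracting its two observations. This achieves $(1,\frac32)$, by the blind interference alignment of \cite{BIA}.

\section{Conclusion}
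\label{sec:concl}
A Gaussian HK code with two power splits achieves the whole GDoF region of the two-user MIMO IC at every level of CSIT, from none to perfect. At finite SNR, Gaussian HK coding loses at most $\log\log\rho+O(1)$ per user, and there is a channel on which this loss occurs. Two questions are not settled here: the region when the errors are constant over blocks, and whether the factor $\nu_j$ in Remark~\ref{rem:gap} is needed when the antennas of one receiver have different error variances.

\appendices
\section{Proof of Theorem~\ref{thm:gap}(i)}
\label{app:ach}
We use the compact form of the HK inner bound \cite{CMGE}, \cite[Theorem~6.4]{EK}. Let $(W_1,X_1)$ and $(W_2,X_2)$ be independent given a time-sharing variable $T$, and let the inputs meet the power constraints. Form the vector \eqref{eq:Phi} with
\begin{equation}\label{eq:MI}
I(X_i;Y_i|W_1,W_2,T),\quad I(X_i;Y_i|W_j,T),\quad I(X_i,W_j;Y_i|W_i,T),\quad I(X_i,W_j;Y_i|T)
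\end{equation}
in place of $A_i,B_i,C_i,E_i$. Then every $R\ge0$ for which $\Lambda(R)$ is strictly below this vector is achievable.

Apply this to Definition~\ref{def:scheme}, with $T=(\hat G,L_1,L_2)$ and with $\tilde H$ appended to the outputs. Dependence on $\hat G$ is permitted, because the codebooks can be drawn from $\CN(0,I)$ and the precoders $(I-K_i)^{1/2}$ and $K_i^{1/2}$ regarded as part of a memoryless channel.

Each term in \eqref{eq:MI} equals $\E[\log\det(\Theta+J)-\log\det\Theta]$, where
\[
\Theta=I+\frac{G_{ji}K_jG_{ji}^\dagger}{M_j},\qquad J=\frac{G_{ii}PG_{ii}^\dagger}{M_i}+\epsilon\,\frac{G_{ji}(I-K_j)G_{ji}^\dagger}{M_j},
\]
and $(P,\epsilon)$ is the corresponding pair in \eqref{eq:ABCE}. This difference of log-determinants is nonincreasing in $\Theta$. With $M=\max\{M_1,M_2\}$, \eqref{eq:floor} and $L_i\succeq I$ give
\[
\Theta\preceq2\omega L_i,\qquad 2\omega L_i+J\succeq\frac1M\big(L_i+G_{ii}PG_{ii}^\dagger+\epsilon\,G_{ji}G_{ji}^\dagger\big).
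\]
Each term is therefore at least $\E\Psi_i(P,\epsilon)-N_i\E\log(2M\omega)>\E\Psi_i(P,\epsilon)-\kappa$.

The number of terms in each component of $\Phi$ equals the sum of the coefficients in the same component of $\Lambda$. So if $R\in\mathcal R$ and both $R_i\ge\kappa$, then $(R_1-\kappa,R_2-\kappa)$ is achievable. If $R_j<\kappa$, silence user $j$. User $i$ then achieves $\E\log\det(I+G_{ii}G_{ii}^\dagger/M_i)\ge\E B_i-\kappa\ge R_i-\kappa$. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:gap}(ii)}
\label{app:conv}
Take codes of length $n\to\infty$ with rates tending to $R$ and vanishing error probability. For each value of $\hat G^n$, keep the half of each codebook (rounded up) with the least energy, and relabel the messages. This multiplies the error probability by at most $4$ and does not change the limiting rates. Every remaining codeword has at most twice the mean energy of its original codebook. We may thus assume that
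\begin{equation}\label{eq:energy}
\E\max_{x^n}\|x^n\|^2\le2n ,
\end{equation}
where the maximum is over the codebook of either user given $\hat G^n$.

\subsection{A public part for an arbitrary code}
Fix $i$, and let $\hat g_{k,t}$, $D_k$ and $\sigma_k$ refer to the link from $Tx_i$ to $Rx_j$. For $u\in\mathbb C^{M_i}$ define
\[
v_k(u)=u^\dagger D_ku,\qquad
\theta_t(u)=\sum_{k=1}^{N_j}\frac{|\hat g_{k,t}u|^2}{2+v_k(u)},\qquad
\Delta_t(u)=\theta_t(u)+\sum_{k=1}^{N_j}\log\big(2+v_k(u)\big).
\]
Let $p$ be the probability mass function of $X_i^n$ given $\hat G^n$. Given $\hat G^n$ and $X_i^n=x^n$, draw a codeword $W_i^n$ from
\begin{equation}\label{eq:tilt}
q(w^n|x^n)=\frac{p(w^n)}{\Omega(x^n)}\exp\Big(-\sum_t\Delta_t(x_t-w_t)\Big),
\end{equation}
where $\Omega(x^n)$ is the normalizing constant. This is the tilted test channel of rate--distortion theory, for the distortion $\Delta_t$. The two users' draws use independent randomness. Hence, given $\hat G^n$, the variables $(X_1^n,W_1^n)$, $(X_2^n,W_2^n)$, $\tilde H^n$ and the noises are mutually independent.

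Put $U_{it}=X_{it}-W_{it}$ and $\theta_{it}=\theta_t(U_{it})$. By \eqref{eq:energy},
\begin{equation}\label{eq:power}
\sum_t\E\|X_{it}\|^2\le2n,\qquad\sum_t\E\|U_{it}\|^2\le8n .
\end{equation}
Let the $k$th diagonal entry of $L_{j,t}$ be the largest power of $2$ not exceeding $1+\min\{v_k(U_{it}),\sigma_k^2\}$. Then $L_{j,t}\in\mathcal L_j$. Let $K_{i,t}$ be the corresponding matrix \eqref{eq:K}.

Write $u=U_{it}$. Since $v_k(u)\le\sigma_k^2\|u\|^2$,
\[
1+v_k(u)\le(1+\|u\|^2)\big(1+\min\{v_k(u),\sigma_k^2\}\big)\le2(1+\|u\|^2)L_{jk,t}.
\]
So $v_k(u)/L_{jk,t}\le2(1+\|u\|^2)$ and $1/L_{jk,t}\le4(1+\|u\|^2)/(2+v_k(u))$. Substitution in \eqref{eq:K} gives
\begin{equation}\label{eq:ellipsoid}
1+U_{it}^\dagger K_{i,t}^{-1}U_{it}\le(1+\|U_{it}\|^2)(1+2N_j+4\theta_{it}).
\end{equation}
The role of the public rate will be played by
\[
r_i=\frac1nI(X_i^n;W_i^n|\hat G^n)+\frac1n\sum_t\E\,\theta_{it}+\lambda_j .
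\]

\subsection{A lower bound on the entropy of the interference}
Let $V_{it}=G_{ij,t}X_{it}+Z_{jt}$. The next proof begins by averaging, over the channel, the likelihood that two codewords collide. That idea underlies both aligned image sets \cite{AIS} and the projection theorems of Falconer and Howroyd \cite{FH}.

\begin{lemma}\label{lem:lower}
$\displaystyle\frac1nh(V_i^n|\G)\ge r_i-\lambda_j+\frac1n\sum_t\E\log\det L_{j,t}-\delta$. In particular, $r_i$ is finite.
\end{lemma}
\begin{IEEEproof}
Evaluating the conditional density of $V_i^n$ at $V_i^n$ gives $h(V_i^n|\G)=nN_j\log\pi-\E\log F$, where
\[
F=\sum_{w^n}p(w^n)\prod_t\exp\big(-\|G_{ij,t}(X_{it}-w_t)+Z_{jt}\|^2\big).
\]
Condition on $\hat G^n$ and $X_i^n=x^n$. Let $\E_0$ denote expectation over the noise and over $\tilde H^n\sim P_0^{\otimes n}$. Under this law, for fixed $u_1,\dots,u_n$, the entries of the vectors $G_{ij,t}u_t+Z_{jt}$ are independent with laws $\CN(\hat g_{k,t}u_t,\,1+v_k(u_t))$. For $\xi\sim\CN(\mu,s)$,
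\[
\E\exp(-|\xi|^2)=\frac1{1+s}\exp\Big(-\frac{|\mu|^2}{1+s}\Big).
\]
It follows that $\E_0F=\sum_{w^n}p(w^n)\exp(-\sum_t\Delta_t(x_t-w_t))=\Omega(x^n)$.

The true conditional law of $\tilde H^n$ does not depend on $x^n$, and its divergence from $P_0^{\otimes n}$ has mean $n\delta$. By \eqref{eq:DV},
\[
h(V_i^n|\G)\ge-\E\log\Omega(X_i^n)-n\delta .
\]
Taking logarithms in \eqref{eq:tilt} and averaging gives
\[
-\E\log\Omega(X_i^n)=\E\,D\big(q(\cdot|X_i^n)\,\|\,p\big)+\sum_t\E\,\Delta_t(U_{it}).
\]
The first term on the right is at least $I(X_i^n;W_i^n|\hat G^n)$. Also $\Delta_t(U_{it})\ge\theta_{it}+\log\det L_{j,t}$. This proves the inequality. Its left side is finite because the codebook is finite.
\end{IEEEproof}

\subsection{Upper bounds on the entropy of the output}
\begin{lemma}\label{lem:upper}
Let $S\subseteq\{1,2\}$. Put $P_t=K_{i,t}$ if $i\in S$ and $P_t=I$ otherwise. Put $\epsilon=0$ if $j\in S$ and $\epsilon=1$ otherwise. Then
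\[
\frac1nh(Y_i^n|\G)\le\sum_{s\in S}r_s+\frac1n\sum_t\E\big[\Psi_{i,t}(P_t,\epsilon)+\log\det L_{i,t}\big]+\kappa ,
\]
where $\Psi_{i,t}$ is $\Psi_i$ evaluated with the channels and floors of time $t$.
\end{lemma}
\begin{IEEEproof}
Let $Y'_t=Y_{it}-\sum_{s\in S}G_{si,t}W_{st}$. Given $\G$, the chain $W_S^n-X_S^n-Y_i^n$ is Markov and the two users are independent. Hence
\begin{equation}\label{eq:chain}
h(Y_i^n|\G)=I(W_S^n;Y_i^n|\G)+h(Y_i^n|W_S^n,\G)\le\sum_{s\in S}I(X_s^n;W_s^n|\hat G^n)+\sum_th(Y'_t|\G).
\end{equation}
Fix $t$ and drop it from the notation. Define
\[
\Gamma=G_{ii}PG_{ii}^\dagger+\begin{cases}L_i,&j\in S,\\ I+G_{ji}G_{ji}^\dagger,&j\notin S.\end{cases}
\]
Since $L_i\succeq I$, we have $\log\det\Gamma\le\Psi_i(P,\epsilon)+\log\det L_i$.

The matrix $\Gamma$ depends on $L_j$ only if $i\in S$, and on $L_i$ only if $j\in S$. Given $\G$, it therefore lies in a known list of $\prod_{s\in S}|\mathcal L_{3-s}|$ matrices. To each matrix in the list attach the probability density
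\[
\frac{N_i!}{\pi^{N_i}\det\Gamma}\,\big(1+y^\dagger\Gamma^{-1}y\big)^{-(N_i+1)},\qquad y\in\mathbb C^{N_i}.
\]
The entropy of $Y'$ is at most its cross-entropy with the uniform mixture of these densities. Bounding the mixture below by the term of the realized $\Gamma$ gives
\begin{equation}\label{eq:student}
h(Y'|\G)\le\sum_{s\in S}\lambda_{3-s}+\E\log\det\Gamma+(N_i+1)\,\E\log\big(1+Y'^\dagger\Gamma^{-1}Y'\big)+\kappa .
\end{equation}

Let $\xi_s=U_s^\dagger K_s^{-1}U_s$ for $s\in S$, and $\xi_s=\|X_s\|^2$ for $s\notin S$. The vector $Y'$ is the sum of a direct term, a cross term and $Z_i$. We bound the form $y^\dagger\Gamma^{-1}y$ on each, using the fact that $\Gamma\succeq QQ^\dagger$ implies $(Qx)^\dagger\Gamma^{-1}(Qx)\le\|x\|^2$.
\begin{itemize}
\item On the direct term it is at most $\xi_i$. Take $Q=G_{ii}P^{1/2}$.
\item On the cross term it is at most $\omega\xi_j$. If $j\notin S$, take $Q=G_{ji}$. If $j\in S$, use $\Gamma\succeq L_i$ and \eqref{eq:floor}.
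\item On the noise it is at most $\|Z_i\|^2$.
\end{itemize}
Consequently
\[
1+Y'^\dagger\Gamma^{-1}Y'\le3\omega(1+\xi_1)(1+\xi_2)(1+\|Z_i\|^2).
\]
For $s\in S$, apply \eqref{eq:ellipsoid} together with the bound $(N_i+1)\log(1+2N_{3-s}+4\theta)\le\theta+\kappa$, valid for all $\theta\ge0$. By Jensen's inequality, \eqref{eq:power} and $\E\,\omega\le\kappa$, the time average of the expected logarithm of each other factor is at most $\kappa$. Thus
\[
\frac{N_i+1}n\sum_t\E\log\big(1+Y_t'^\dagger\Gamma_t^{-1}Y'_t\big)\le\sum_{s\in S}\frac1n\sum_t\E\,\theta_{st}+\kappa .
\]
Combining this with \eqref{eq:chain} and \eqref{eq:student} proves the lemma.
\end{IEEEproof}

\subsection{The seven inequalities}
The channel is i.i.d., and the floors are independent of $\tilde H^n$ given $\hat G^n$. Hence $(L_{1,t},L_{2,t})$ is independent of $\tilde H_t$ given $\hat G_t$. The average over $t$ of its conditional law given $\hat G_t$ is therefore a policy, and the time averages in Lemmas~\ref{lem:lower} and~\ref{lem:upper} are expectations under this policy.

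By Fano's inequality, for large $n$,
\[
R_i\le\frac1nI(X_i^n;Y_i^n|\G)+1=\frac1n\big[h(Y_i^n|\G)-h(V_j^n|\G)\big]+1 .
\]
Apply Lemma~\ref{lem:lower} to $V_j^n$, and Lemma~\ref{lem:upper} with $S=\{1,2\},\{j\},\{i\},\emptyset$ in turn. For a suitable $\kappa$, the numbers $R_i'=R_i-\lambda_i-\kappa$ satisfy
\begin{equation}\label{eq:four}
R_i'\le\E A_i+r_i,\qquad R_i'\le\E B_i,\qquad R_i'\le\E C_i+r_i-r_j,\qquad R_i'\le\E E_i-r_j .
\end{equation}
These are combined as in the converses of \cite{EC,TT}. For each component of \eqref{eq:Phi}, add the inequalities in \eqref{eq:four} that correspond to its terms. In all seven sums $r_1$ and $r_2$ cancel. Hence $\Lambda(R')\le\E\,\Phi$, that is, $R'\in\mathcal R$. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:asym}}
\label{app:asym}
As $\rho\to\infty$, each $H_{ij}$ tends to a limit $H_{ij}^\infty$. The limit is $\hat H_{ij}$ if $\beta_{ij}>0$, and $\hat H_{ij}+\tilde H_{ij}$ if $\beta_{ij}=0$. Let $O_i$ be a unitary matrix, chosen measurably from $H_{ij}^\infty$, whose last $M_i-m_{ij}$ columns lie in the null space of $H_{ij}^\infty$.

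Call $H^\infty$ \emph{regular} if both cross matrices have full rank and, for $i=1,2$, any $N_i$ or fewer columns of $[H_{ii}^\infty O_i,\ H_{ji}^\infty]$ are linearly independent. Since $O_i$ depends on neither $H_{ii}^\infty$ nor $H_{ji}^\infty$, the irregular quadruples have Lebesgue measure zero. By \eqref{eq:delta}, $\tilde H$ has a density given $\hat H$. Genericity and Fubini's theorem then show that $H^\infty$ is almost surely regular.

Fix a realization for which it is regular. Write $\asymp$ for two-sided bounds whose constants may depend on the realization, but not on the floors or on large $\rho$. We have $L_j\asymp\rho^{\ell_j}$ with $0\le\ell_j\le\gamma_{ij}\le\alpha_{ij}$, and
\[
K_i^{-1}=I+L_j^{-1}\big(\rho^{\alpha_{ij}}\hat H_{ij}^\dagger\hat H_{ij}+N_j\rho^{\alpha_{ij}-\beta_{ij}}I\big).
\]
Therefore, in the semidefinite order,
\[
K_i\asymp O_i\,\mathrm{diag}\big(\rho^{\ell_j-\alpha_{ij}}I_{m_{ij}},\ \rho^{\ell_j-\gamma_{ij}}I_{M_i-m_{ij}}\big)\,O_i^\dagger .
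\]
When $\beta_{ij}=0$ the two exponents coincide, and this holds whatever $\hat H_{ij}$ is.

Let $Q$ consist of the columns of $H_{ii}O_i$ and, if $\epsilon=1$, those of $H_{ji}$. For each of the four quantities in \eqref{eq:ABCE}, expansion in principal minors gives
\[
\exp\Psi_i(P,\epsilon)\asymp\det\big(I+Q\,\mathrm{diag}(\rho^{x_k})\,Q^\dagger\big)=\sum_{|\mathcal J|\le N_i}\rho^{\sum_{k\in\mathcal J}x_k}\det(Q_{\mathcal J}^\dagger Q_{\mathcal J}).
\]
Here $\mathcal J$ runs over sets of columns, and the $x_k$ are the exponents in the corresponding line of \eqref{eq:abce}. By regularity each determinant in the sum has a positive limit. The sum is thus $\asymp\rho^{f}$, with $f$ the value of that line.

Hence the maximum in the lemma tends to zero almost surely. Moreover $0\le\Psi_i\le N_i\log(1+\|G_{ii}\|^2+\|G_{ji}\|^2)$. So for $\rho\ge3$ the maximum is bounded by a constant times $1+\log(1+\|\hat H\|^2+\|\tilde H\|^2)$, and dominated convergence completes the proof. \hfill$\blacksquare$

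\section{Proof of Theorem~\ref{thm:sharp}}
\label{app:sharp}
Let $\rho\ge16$ and $\mathbf h=(h_1,h_2)$. Then $|h_1|\le1\le|h_2|\le3$ and $\|\mathbf h\|^2\le10$.

\emph{Converse.} By \eqref{eq:K}, $K_2\preceq(L_1/\rho)I$, so $A_2\le\log(2L_1)$. Since $L_1\le2\rho$, we also have $E_1\le\log(13\rho/L_1)$. The fourth inequality in Theorem~\ref{thm:gap}(ii) gives $R_1+R_2\le\log(26\rho)+\lambda_1+2\kappa$.

\emph{Achievability.} The input is a complex version of the digit constructions of Besicovitch sets in \cite{Sawyer,Keich}. Let $m=\lfloor\log_4\rho\rfloor$ and $q=\lfloor\sqrt{m/2}\rfloor$. Divide the square $[-1,1]^2\subset\mathbb C$ into $q^2$ equal cells. List their centers $z_1,\dots,z_{q^2}$ so that consecutive cells share a side, and put $z_k=z_{q^2}$ for $k>q^2$. Then $|z_k|\le\sqrt2$ and $|z_{k+1}-z_k|\le2/q$. Let the digits $x_1,\dots,x_m$ be independent and uniform on $\{0,1,\mathrm i,1+\mathrm i\}$, and take
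\[
X_1\sim\CN(0,1),\qquad X_2^{(1)}=\frac14\sum_{k=1}^m2^{-k}x_k,\qquad X_2^{(2)}=-\frac14\sum_{k=1}^mz_k2^{-k}x_k .
\]
The power constraints hold. With i.i.d.\ codebooks, and with each receiver decoding only its own message, the rates $I(X_1;Y_1|\mathbf h)$ and $I(X_2;Y_2)$ are achievable.

The signal $\sqrt\rho\,X_2^{(1)}$ is uniform on $4^m$ points of a square lattice with spacing at least $\frac14$. Rounding $Y_2$ to this lattice recovers the signal up to an error which, in lattice units, has bounded second moment and hence bounded entropy. So $I(X_2;Y_2)\ge m\log4-O(1)=\log\rho-O(1)$.

Now fix $\mathbf h$ and put $\zeta=h_1/h_2$, so that $|\zeta|\le1$. The interference plus noise at $Rx_1$ is
\[
V=\frac{\sqrt\rho\,h_2}4\sum_{k=1}^m(\zeta-z_k)2^{-k}x_k+Z_1 .
\]
Choose $p\le q^2$ with $|\zeta-z_p|\le2/q$. Then $|\zeta-z_{p+r}|\le2(1+r)/q$ for $r\ge1$. Since $\sum_{r\ge1}(1+r)2^{-r}=3$, the terms with $k>p$ contribute at most $7\sqrt\rho\,2^{-p}/q$ in modulus. Conditioning on the first $p$ digits gives
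\[
h(V)\le p\log4+\log\Big[\pi\mathrm e\Big(1+\frac{49\rho\,4^{-p}}{q^2}\Big)\Big]\le\log\frac{50\pi\mathrm e\rho}{q^2},
\]
where the last step uses $4^pq^2\le4^{2q^2}\le4^m\le\rho$. Also $h(Y_1)\ge\log(\pi\mathrm e\rho)$. Both bounds hold for every $\mathbf h$, so
\[
I(X_1;Y_1|\mathbf h)\ge\log(q^2/50)=\log\log\rho-O(1).
\]

\emph{Gaussian HK schemes.} Let $K$ be the covariance of $X_2$ given $(W_2,T)$, which is a function of $T$. Let $\mu$ be its largest eigenvalue and $u$ a corresponding unit eigenvector. The fourth HK inequality and Jensen's inequality give
\[
R_1+R_2\le\E\log(1+\rho\mu)+\log(1+11\rho)-\E\log(1+\rho\,\mathbf hK\mathbf h^\dagger).
\]
We have $1+\rho\,\mathbf hK\mathbf h^\dagger\ge(1+\rho\mu)\min\{1,|\mathbf hu|^2\}$. One entry of $u$ has squared modulus at least $\frac12$, so given $T$ the density of $\mathbf hu$ is at most $2/\pi$. Thus $\Pr(|\mathbf hu|^2\le x)\le2x$, and $\E\log\min\{1,|\mathbf hu|^2\}\ge-2$. Hence $R_1+R_2\le\log(1+11\rho)+2$. \hfill$\blacksquare$

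\end{document}
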